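\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\title{Exact rank three solutions of the Kadomtsev--Petviashvili equation with spectral curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\sc Abstract.}
We give a closed formula for Krichever--Novikov solutions of the KP equation of rank three with smooth spectral curves of every genus. The spectral curves that occur are dense in the moduli space of pointed curves. We compute the whole algebra of ordinary differential operators commuting with the Lax pair, and so prove that the rank cannot be lowered. For a dense set of dividing real curves the formula gives real solutions of KP-I without singularities.
\end{quote}

\section{Introduction}

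The Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{kp}
\tfrac34u_{yy}=\left(u_t-\tfrac14u_{xxx}-\tfrac32uu_x\right)_x
\end{equation}
is the condition $[\partial_y-L_2,\partial_t-L_3]=0$, where
$$
L_2=\partial_x^2+u,\qquad L_3=\partial_x^3+\tfrac32u\partial_x+w,\qquad w_x=\tfrac34(u_y+u_{xx}).
$$
Line bundles on algebraic curves give its theta-function solutions \cite{K1}. In 1978 I.M. Krichever and S.P. Novikov \cite{KN1,KN2} showed that vector bundles of rank $l>1$ also give solutions, but their construction does not end in a formula. The problem of computing these solutions is the starting point of A.E. Mironov's paper \cite{M2}. In \cite{M1,M2} he found commuting operators of rank two of every genus, without their KP evolution. As far as we know, no exact solution of (\ref{kp}) has been found that has a smooth spectral curve of genus $g>1$ and a rank that cannot be reduced to one. Here we construct such solutions for all $g$.

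The same solution can come from spectral data of different ranks, so we use an intrinsic definition. Let $\mathcal A(u)$ be the algebra of all ordinary differential operators in $x$, with coefficients holomorphic near a generic point $(x,y,t)$, that commute with $\partial_y-L_2$ and $\partial_t-L_3$. We say that $u$ has {\it true rank $l$ and spectral curve} $(\Gamma,q)$ if $\mathcal A(u)$ is isomorphic to the ring of meromorphic functions on $\Gamma$ with poles only at $q$, a pole of order $m$ corresponding to an operator of order $lm$. For a rank one solution $\mathcal A(u)$ contains operators of all large orders. Hence a solution of true rank $l>1$ is not a rank one solution for any curve.

Let $\Gamma$ be a compact connected Riemann surface of genus $g\ge1$ with distinct points $q=q_1,q_2,\dots,q_n$, and let $c\in\C$. Let $a,b$ be meromorphic functions with poles of orders $2$ and $3$ respectively at each $q_j$, and no other poles. Put
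$$
z=a^3+ca-b^2 .
$$
We call these data {\it admissible} if $z+b/a$ has a simple pole at $q_1$ and is holomorphic at $q_2,\dots,q_n$. Near each $q_j$ we then use the local parameter $s=1/k$, where $k^2=a$ and $k\sim b/a$.

Fix a canonical dissection of $\Gamma$. Let $\theta$ be the Riemann theta function, $A$ the Abel map, and $E(P,P')\sim s(P)-s(P')$ the prime form, evaluated at the $q_j$ in the parameters $s$. Let $\Omega$ be a normalized Abelian integral whose only singularities are
$\Omega=k+\Omega_j+\Omega_j's+O(s^2)$ at the $q_j$. Choose $Z\in\C^g$ with $\theta(Z)\ne0$ and put
$$
V_j=\frac{dA}{ds}(q_j),\qquad Z_t=Z-t(V_1+\dots+V_n).
$$
Define an $n\times n$ matrix $\Xi(t)$ by
$$
\Xi_{ij}=\frac{\theta(Z_t+A(q_j)-A(q_i))}{\theta(Z_t)E(q_j,q_i)}\,e^{t(\Omega_j-\Omega_i)}\quad(i\ne j),\qquad
\Xi_{ii}=\partial_{V_i}\log\theta(Z_t)+t\Omega_i',
$$
and set $Y=\dot\Xi$, $X=\frac12\ddot\Xi$, where the dot is $d/dt$.

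\stm{Theorem 1}{For any admissible data the function
\begin{equation}\label{main}
u=\tfrac23c-\tfrac83xy-\tfrac{32}{27}y^4+2\partial_x^2\log\det\left(x-\tfrac89y^3+2yY(t)+X(t)\right)
\end{equation}
is a solution of (\ref{kp}) of true rank three with spectral curve $(\Gamma,q)$.}

To describe admissible curves, regard $a,b,c$ as independent variables and define polynomials
$$
F_0=1,\qquad F_{m+1}=\left(z+2b\,\partial_a+(3a^2+c)\partial_b-\partial_c\right)F_m .
$$
Thus $F_1=z$, $F_2=z^2-a$, $F_3=z^3-3az-2b$.

\stm{Theorem 2}{Let $g\ge1$.

1) For every $c$ and generic $\alpha_1,\dots,\alpha_g$, the curve
\begin{equation}\label{curve}
F_g+\alpha_1F_{g-1}+\dots+\alpha_gF_0=0
\end{equation}
in the $(a,b)$-plane is smooth and irreducible of genus $g$. Its smooth compactification carries admissible data with $n=g$.

2) The pointed curves $(\Gamma,q)$ that carry admissible data are dense in the moduli space $\mathcal M_{g,1}$ in the classical topology.}

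The solutions can also be computed from an ordinary differential equation.

\stm{Corollary 1}{Let the $n\times n$ matrices $X(t),Y(t)$ satisfy
$$
\dot Y=2X,\qquad \dot X=3Y^2+c,\qquad {\rm rank}\,([X,Y]+1)=1 .
$$
Then (\ref{main}) solves (\ref{kp}). For a nonempty open set of initial data it has true rank three and a smooth spectral curve of genus $n$.}

A real curve $(\Gamma,\sigma)$ is {\it dividing} if the fixed set of the antiholomorphic involution $\sigma$ cuts it into two halves $\Gamma_\pm$. Consider admissible data on such a curve with $q,a,b,c$ real. For each real point $q_j$ put $\epsilon_j=1$ or $-1$ according as $s$ increases or decreases along $\partial\Gamma_+$. Call the data {\it balanced} if $\sum\epsilon_j=0$.

\stm{Theorem 3}{For balanced data there is a vector $Z$ such that the rank three solution $U(x,y,t)=-u(ix,iy,-it)$ of the KP-I equation
$$
-\tfrac34U_{yy}=\left(U_t-\tfrac14U_{xxx}-\tfrac32UU_x\right)_x
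$$
is real and analytic on the whole of $\R^3$. In every genus $g\ge1$ the curves that carry balanced data are dense among the dividing real curves with a real marked point.}

These solutions have a polynomial background and are not bounded. We do not obtain all spectral curves, and we do not treat rank two.

Section 2 describes earlier work and the results that we use. Theorems 1--3 are proved in Section 3. The Appendix contains a lemma on differentials with real periods, needed for the density statements.

\section{Higher rank solutions and Baker--Akhiezer functions}

In \cite{KN1,KN2} a solution of rank $l$ is determined by a pointed curve, a framed bundle of rank $l$, and an essential singularity at the marked point. This singularity is governed by the KdV equation for $l=2$ and by the Boussinesq equation for $l=3$. The vector Baker--Akhiezer function has to be found from a matrix Riemann problem. For $g=1$ that problem can be replaced by the Krichever--Novikov equation if $l=2$ \cite{KN2}, and by a system found by O.I. Mokhov if $l=3$ \cite{Mo}. Both are again nonlinear partial differential equations. An evolution equation for $l=2$ and $g>1$, due to V.N. Davletshina and Mironov, is given in \cite{M2}. Higher rank solutions obtained by Darboux transformations are studied in \cite{LP,Ka}.

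We build the vector Baker--Akhiezer function from two linear systems, (\ref{fsys}) and (\ref{psys}) below. The first is the autonomous Lax pair of the matrix Painlev\'e I equation. Its reduction by the rank one condition is a particle system of Inozemtsev type \cite{T,BCR,GR}. The second is the same system with the matrices replaced by generators of the Weyl algebra. The polynomial part of (\ref{main}) is a known stationary solution (see, for example, \cite{JPS}). The determinant is modelled on the rank one rational solutions \cite{K2,W}.

Admissible curves are deformations of Krichever's spectral curves of the elliptic Calogero--Moser system \cite{K3}, which are the tangential covers of A. Treibich and J.-L. Verdier \cite{TV}. The density of the latter curves was observed by S. Grushevsky and Krichever \cite{GK}. Equation (\ref{curve}) is an analogue of their parametrization by E. D'Hoker and D.H. Phong \cite{DP}. The surfaces in which we deform them are modelled on K. Okamoto's space of initial conditions for Painlev\'e I \cite{O}.

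We use three known results. In the first, the notation is that of Section 1.

\stm{Theorem 4}{(see \cite{F,K1}) The expressions
$$
f_i(t,P)=\frac{\theta(Z_t+A(P)-A(q_i))}{\theta(Z_t)E(P,q_i)}\,e^{t(\Omega(P)-\Omega_i)}
$$
are holomorphic sections over $\Gamma\setminus\{q_1,\dots,q_n\}$ of a line bundle $\Theta$ of degree $g-1$ that depends only on $Z$. Every line bundle of degree $g-1$ without nonzero sections occurs. Let $\Theta_t$ be the line bundle that coincides with $\Theta$ away from the $q_j$, and whose sections near $q_j$ are the $h$ with $he^{-kt}$ holomorphic. Then $\deg\Theta_t=g-1$, and $H^0(\Theta_t)=0$ if and only if $\theta(Z_t)\ne0$.}

\stm{Theorem 5}{(K. Kodaira \cite{Ko}) Let $\varepsilon:\mathcal S\to\C$ be a holomorphic submersion, and let $\Gamma$ be a compact submanifold of $\varepsilon^{-1}(0)$ with normal bundle $\mathcal N$ in this fibre. If $H^1(\mathcal N)=0$, then the deformations of $\Gamma$ in the fibres form, near $\Gamma$, a complex manifold on which $\varepsilon$ is a submersion. The kernel of $d\varepsilon$ at $\Gamma$ is $H^0(\mathcal N)$.}

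\stm{Theorem 6}{(G. Wilson \cite{W}) The pairs of $n\times n$ matrices with ${\rm rank}\,([X,Y]+1)=1$, up to simultaneous conjugation, form a smooth irreducible affine variety of dimension $2n$.}

\section{Proof of Theorems}

\subsection{Theorem 1}

Near $q_j$ we have $z+k=\nu_jk+O(1)$, with $\nu_j=0$ for $j>1$. Therefore
$$
b=k^3+\tfrac c2k^{-1}-\tfrac12(\nu_j-1)k^{-2}+O(k^{-3}),
$$
and
\begin{equation}\label{res}
{\rm Res}_{q_j}\,b\,da=\nu_j-1 .
\end{equation}
The residue theorem gives $\nu_1=n$. Let $f=(f_1,\dots,f_n)^T$, and let $e_j$ be the standard basis of $\C^n$.

\stm{Lemma 1}{We have
\begin{equation}\label{fsys}
(X-b)f=(Y-a)\dot f,\qquad (X+b)\dot f=(Y^2+aY+a^2+c)f,
\end{equation}
\begin{equation}\label{cm}
\dot Y=2X,\qquad \dot X=3Y^2+c,\qquad [X,Y]+1=n\,e_1e_1^T .
\end{equation}
Near each $q_j$, $\dot f=(k+W)f$ with $W=Yk^{-1}-Xk^{-2}+O(k^{-3})$.}

\noindent{\it Proof.} The expansion of $f$ at $q_j$ is the $j$-th column of a matrix
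$$
\Psi=k\left(1+\Xi k^{-1}+O(k^{-2})\right)e^{kt}.
$$
Hence the components of $\ddot f-(a+2Y)f$ are sections of $\Theta_t$, and they vanish. So $W=\dot\Psi\Psi^{-1}-k=O(k^{-1})$ satisfies $\dot W+2kW+W^2=2Y$, which gives
$$
W=Yk^{-1}-Xk^{-2}+\tfrac12(\dot X-Y^2)k^{-3}+O(k^{-4}).
$$
It follows that near every $q_j$
$$
(a-Y)\dot f+(X-b)f=\left(\tfrac12(\dot X-3Y^2-c)k^{-1}+O(k^{-2})\right)f .
$$
The components of this vector are again sections of $\Theta_t$, so it vanishes. This proves the first equation in (\ref{fsys}) and the equation for $\dot X$. Differentiating the first equation in (\ref{fsys}) in $t$ gives the second. Multiply the first by $X+b$ and the second by $Y-a$, and compare:
\begin{equation}\label{comm}
[X,Y]\dot f=(z+X^2-Y^3-cY)f .
\end{equation}
The leading term at $q_j$ is $[X,Y]e_j=(\nu_j-1)e_j$. Lemma 1 is proved.

\medskip
Now put
$$
u_0=\tfrac23c-\tfrac83xy-\tfrac{32}{27}y^4,\qquad \xi=x-\tfrac89y^3,
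$$
$$
D=\partial_x+\tfrac43y^2,\qquad M=\xi+2yD,\qquad T=\partial_y-\partial_x^2-u_0 .
$$
Direct computation gives $[D,M]=1$, $[T,D]=[T,M]=0$, and
$$
H:=D^3+cD-M^2=\partial_x^3+\tfrac32u_0\partial_x+w_0(x,y)
$$
with a polynomial $w_0$. Consider the system
\begin{equation}\label{psys}
(M-b)\varphi=(D-a)\varphi_1,\quad (M+b)\varphi_1=(D^2+aD+a^2+c)\varphi,\quad T\varphi=T\varphi_1=0 .
\end{equation}
The first equation expresses $D\varphi_1$ through $\varphi,D\varphi,\varphi_1$. With its help the second becomes
\begin{equation}\label{frame}
(\xi+2ya+b)\varphi_1=D^2\varphi+(a-4y^2)D\varphi+(a^2+c+2yb-2y\xi)\varphi .
\end{equation}
Thus (\ref{psys}) is a pair of first order linear systems, in $x$ and in $y$, for $(\varphi,D\varphi,\varphi_1)$. Their coefficients are polynomial in $x,y,a,b$. They are compatible because $T$ commutes with $D$ and $M$. From now on $\varphi,D\varphi,\varphi_1$ denote the rows of the fundamental matrix that equals $1$ at $x=y=0$. They are linearly independent and entire in $x,y,a,b$. The computation that led to (\ref{comm}) now gives
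\begin{equation}\label{H}
H\varphi=z\varphi+\varphi_1 .
\end{equation}

By (\ref{frame}), in a punctured neighbourhood of $q_j$ we may use the basis $\varphi,D\varphi,D^2\varphi$. Give $k^mD^i\varphi$, $0\le i\le2$, the {\it weight} $3m+i$. Write $O_m$ for a convergent series in these monomials containing only weights $\le m$. Its coefficients may depend on $x,y,t$. Expanding (\ref{frame}) we get
\begin{equation}\label{rho}
\varphi_1=k\varphi+\rho,\qquad \rho=\left(k^{-1}D-k^{-2}M+k^{-3}D^2\right)\varphi+O_{-9}.
\end{equation}
By (\ref{H}), $D^3\varphi=\nu_jk\varphi+O_2$. So at $q_1$ the operator $\partial_x$ raises the top weight by exactly one. At $q_j$, $j>1$, it preserves the class $O_{-1}$. The operator $\partial_y$ preserves this class too, since $TD^i\varphi=0$.

Put
$$
R=\xi+2yY+X,\qquad \chi_1=f\varphi_1-\dot f\varphi,\qquad \chi_2=(D+Y+a)f\varphi-\dot f\varphi_1 .
$$
The vector Baker--Akhiezer function of our solution is
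\begin{equation}\label{psi}
\psi=e^{zt}\,e_1^TR^{-1}(\chi_2-2y\chi_1).
\end{equation}
Let us expand it at $q_j$. Write $f=ke^{kt}\hat f$, where $\hat f=e_j+O(k^{-1})$. By Lemma 1 and (\ref{rho}),
\begin{align*}
\chi_1&=f\rho-Wf\varphi=e^{kt}\left((D-Y)\hat f\varphi+O_{-2}\right),\\
\chi_2&=(D+Y)f\varphi-kf\rho-kWf\varphi-Wf\rho\\
&=e^{kt}\left((M+X)\hat f\varphi-k^{-1}\hat fD^2\varphi+O_{-2}\right).
\end{align*}
Since $M+X-2y(D-Y)=R$, we obtain
\begin{equation}\label{exp}
\psi=e^{(z+k)t}\left(\delta_{1j}\varphi-(R^{-1})_{1j}\,k^{-1}D^2\varphi+O_{-2}\right).
\end{equation}

Fix $(x,y,t)$ with $\theta(Z_t)\ne0$ and $\det R\ne0$. Consider the expressions $h_0\varphi+h_1D\varphi+h_2\varphi_1$, where the $h_i$ are holomorphic sections of $\Theta$ away from the $q_j$. Let $\mathcal B_m$ be the space of those that have the form $e^{(z+k)t}O_m$ at $q_1$ and $e^{(z+k)t}O_{-1}$ at $q_2,\dots,q_n$.

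\stm{Lemma 2}{$\mathcal B_{-1}=0$, and $\psi,\partial_x\psi,\dots,\partial_x^m\psi$ is a basis of $\mathcal B_m$ for $m\ge0$.}

\noindent{\it Proof.} By (\ref{exp}), $\partial_x^i\psi\in\mathcal B_i\setminus\mathcal B_{i-1}$. Let $\mathcal E$ be the rank three bundle with frame $\varphi,D\varphi,\varphi_1$ away from the $q_j$ and frame $\varphi,D\varphi,D^2\varphi$ near them. By (\ref{frame}), the section $\varphi\wedge D\varphi\wedge\varphi_1$ of $\det\mathcal E$ has a triple zero at each $q_j$. So $\deg\mathcal E=3n$. Division by $e^{zt}$ identifies $\mathcal B_{3l-1}$ with
$$
H^0\left(\mathcal E\otimes\Theta_t(lq-q_1-\dots-q_n)\right).
$$
For large $l$ the Riemann--Roch theorem gives dimension $3l$. Hence the $\partial_x^i\psi$ with $i<3l$ form a basis of this space. They have different top weights at $q_1$, and the lemma follows.

\medskip
Put $r=n(R^{-1})_{11}$. By (\ref{cm}),
$$
r={\rm tr}\,R^{-1}(1+[R,Y])={\rm tr}\,R^{-1}=\partial_x\log\det R .
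$$
So (\ref{main}) reads $u=u_0+2r_x$. All derivatives of $\psi$ in $x,y,t$ satisfy the conditions imposed away from $q_1$. At $q_1$ we use the identities
\begin{align*}
T(hD^i\varphi)&=(h_y-h_{xx})D^i\varphi-2h_x\partial_xD^i\varphi,\\
(z+k-H)(hD^i\varphi)&=-[H,hD^i]\varphi-hD^i\rho,
\end{align*}
where $[H,hD^i]=3h_xD^{i+2}+{}$terms of lower order. Applied to (\ref{exp}), with $D^3\varphi=nk\varphi+O_2$, they give
$$
T\psi=e^{(z+k)t}(2r_x\varphi+O_{-1}),\qquad
(\partial_t-H)\psi=e^{(z+k)t}(3r_xD\varphi+O_0).
$$
Thus $(T-2r_x)\psi\in\mathcal B_{-1}$ and $(\partial_t-H-3r_x\partial_x)\psi\in\mathcal B_0$. By Lemma 2 there is a function $w$ such that
$$
\psi_y=(\partial_x^2+u)\psi,\qquad \psi_t=(\partial_x^3+\tfrac32u\partial_x+w)\psi .
$$

Let $\lambda$ be a meromorphic function on $\Gamma$ whose only pole is at $q$, of order $m$. Then $\lambda\psi\in\mathcal B_{3m}$, so $\lambda\psi=L_\lambda\psi$ for a unique operator $L_\lambda$ of order $3m$. Its coefficients are found successively from the expansion at $q$. They are rational in $x,y$ and meromorphic in $t$.

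By Lemma 2 no nonzero ordinary differential operator in $x$ annihilates $\psi$. Hence $\partial_y-L_2$, $\partial_t-L_3$ and all the $L_\lambda$ commute with each other. So $u$ solves (\ref{kp}), and $\lambda\mapsto L_\lambda$ is an embedding into $\mathcal A(u)$. To prove that it is onto we use weighted leading terms, in the manner of J. Dixmier \cite{Di}.

\stm{Lemma 3}{Every nonzero $B\in\mathcal A(u)$ has a constant leading coefficient and order divisible by three.}

\noindent{\it Proof.} Let $B=\sum_{i\le d}B_i\partial_x^i$ with $B_d\ne0$. We have $B_y=[L_2,B]$ and $B_t=[L_3,B]$. The coefficients of $\partial_x^{d+1}$ in these equations give $\partial_xB_d=\partial_xB_{d-1}=0$. The coefficient of $\partial_x^d$ in the first then gives $\partial_yB_d=0$.

The first equation also expresses $\partial_xB_i$ as a differential polynomial in $u$ and the $B_j$ with $j>i$. So the $B_i$ continue analytically to a neighbourhood of $x=\infty$. There they are polynomials in $\log x$ with coefficients meromorphic at infinity.

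Write symbols with $p$ in place of $\partial_x$. Give $x$ degree $3$, $p$ degree $2$, and $\log x,y,t$ degree $0$. The commutator of homogeneous terms of degrees $N_1,N_2$ is their Poisson bracket, of degree $N_1+N_2-5$, plus terms of degree at most $N_1+N_2-10$. Since $u=u_0+O(x^{-2})$ and $w=-x^2+O(x)$, the two top components of $L_3$ are
$$
h=p^3-x^2,\qquad h_1=-4yxp .
$$
Let $S\ne0$ and $S_1$ be the two top components of $B$, of degrees $N$ and $N-1$. The equation $B_t=[L_3,B]$ gives
\begin{equation}\label{symb}
\{h,S\}=0,\qquad \partial_tS=\{h,S_1\}+\{h_1,S\}.
\end{equation}

On the elliptic curve $h=1$ the operator $\{h,\cdot\}$ is a nonzero holomorphic vector field. Suppose that $G$ is a polynomial in $\log x$ with meromorphic coefficients on this curve, and that $\{h,G\}$ is constant. Then $dG$ is a holomorphic differential. So $G$ is single-valued near a zero of $x$, and therefore contains no logarithms. Being meromorphic with holomorphic differential, $G$ is constant.

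Apply this to $S$. By homogeneity and the irreducibility of $h$, we get $S=C(y,t)h^m$ with $N=6m\ge0$. Since $S$ contains $Cp^{3m}$, we have $d\ge3m$. The term $B_dp^d$ has degree $2d\le N$. Hence $d=3m$ and $B_d=C$. The second equation in (\ref{symb}) becomes
$$
C_th^m=\{h,S_1-mCh^{m-1}h_1\},
$$
and the same remark gives $C_t=0$. Lemma 3 is proved.

\medskip
The orders of the $L_\lambda$ include all but $g$ of the nonnegative multiples of three. By Lemma 3, the subalgebra $\{L_\lambda\}$ has finite codimension in $\mathcal A(u)$. So for $B\in\mathcal A(u)$ there are $\lambda\ne0$ and $\mu$ with $BL_\lambda=L_\mu$, that is, $B\psi=(\mu/\lambda)\psi$. If $\mu/\lambda$ had a pole other than $q$, the positive powers of $B$ would be linearly independent modulo this subalgebra. Hence $B=L_{\mu/\lambda}$. Theorem 1 is proved.

\subsection{Theorem 2}

1) Let $F$ be the left side of (\ref{curve}). Since $F_0=1$, the affine curve $F=0$ is smooth for generic $\alpha_g$. If $a,b,c$ have degrees $2,3,0$, then $F=(a^3-b^2)^g+{}$terms of lower degree. So the function $a$ has degree $2g$ on the compactified curve and is nonconstant on every component.

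Introduce coordinates $s,\zeta$ by
$$
a=s^{-2},\qquad z=\zeta-s^{-1},\qquad b=s^{-3}\beta,\qquad \beta=(1+cs^4+s^5-\zeta s^6)^{1/2}.
$$
The functions $G_m=sF_m$ satisfy $G_0=s$ and
$$
G_{m+1}=\left(\zeta-\beta\partial_s+\frac{\beta-1}{s^2}\,\partial_\zeta-\partial_c+\frac{\beta-1}{s}\right)G_m .
$$
So they are holomorphic along $s=0$. Give $\zeta,s,c$ the degrees $1,-1,0$. The operator above is $\zeta-\partial_s$ plus terms that do not raise the degree. Hence
$$
G_m=s\zeta^m-m\zeta^{m-1}+\mbox{terms of degree}\le m-2 .
$$

Put $G=sF$. For generic $\alpha_i$ the polynomial $G|_{s=0}$ has $g-1$ simple roots. They give points $q_2,\dots,q_g$ at which $s$ is a local parameter and $\zeta$ is holomorphic. With $\nu=s\zeta$ we have
$$
s^{g-1}G=\nu^g-g\nu^{g-1}+O(s).
$$
The simple root $\nu=g$ gives a point $q_1$ at which $s$ is a local parameter and $\zeta$ has a simple pole. These $g$ double poles of $a$ exhaust its degree. By (\ref{res}) every component contains $q_1$, so the curve is irreducible. At all $q_j$ we have $z+b/a=\zeta+O(s^3)$, so the data are admissible.

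The differential
$$
\frac{da}{\partial_bF}=\frac{s\,ds}{\beta\,\partial_\zeta G}
$$
has no zeros or poles on the affine curve. It has simple zeros at $q_2,\dots,q_g$ and a zero of order $g-1$ at $q_1$. Its degree is $2g-2$, so the genus is $g$.

\medskip
2) Let $K$ be the canonical bundle. For a pointed curve $(\Gamma,q)$, let $\Pi\subset H^0(K(2q))$ be the real plane of differentials with real periods. We also regard it as a plane in $H^1(\Gamma,\R)$. By Lemma 4 of the Appendix, it is enough to approximate a pair $(\Gamma,q)$ for which $\Pi$ is rational and its differentials have no common zero.

The space $\Pi\otimes\C$ contains a holomorphic differential $\omega\ne0$, unique up to a factor. In cohomology it is spanned by $\omega$ and $\bar\omega$. The periods of $\omega$ lie in a lattice $\Lambda$. Let $\wp$ and $\zeta_\Lambda$ be the Weierstrass functions of $\Lambda$, and put
$$
I=\int_q\omega,\qquad a=\wp(I),\qquad b=-\tfrac12\wp'(I),\qquad b^2=a^3+ca+c_0 .
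$$
The periods of $\zeta_\Lambda(I)$ are those of a combination of $\omega$ and $\bar\omega$. By the Legendre relation the coefficient of $\bar\omega$ is nonzero. Let $\eta\in\Pi\otimes\C$ have the same periods. The cup product of $\omega$ and $\eta$ is nonzero and equals $\pm2\pi i\,{\rm Res}_q(I\eta)$. So $\omega(q)\ne0$, and $\eta$ has a double pole at $q$. The function
$$
v=\int\eta-\zeta_\Lambda(I)
$$
is meromorphic on $\Gamma$.

Consider the threefold $a^3+ca+c_0-b^2=\varepsilon v$ in the space with coordinates $a,b,v,\varepsilon$. Attach to it the two disjoint divisors $s=0$ of the charts $(s,\zeta,\varepsilon)$ and $(s,\nu,\varepsilon)$, $\nu\ne0$, where
$$
a=s^{-2},\quad v=\zeta-s^{-1},\quad \nu=s\zeta,\quad b=s^{-3}\beta,\quad \beta=(1+cs^4+c_0s^6-\varepsilon vs^6)^{1/2}.
$$
We obtain a complex manifold $\mathcal S$ on which $\varepsilon$ is a submersion. The functions $a,b,v$ map $\Gamma$ to the fibre $\mathcal S_0$. The point $q$ goes to the second divisor, and the other points with $I\in\Lambda$ go to the first. This map is an immersion, because $\omega(q)\ne0$ and $\omega,\eta$ have no common zero.

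On $\mathcal S_0$ the form
$$
\frac{da\wedge dv}{b}=-\frac{2\,ds\wedge d\zeta}{\beta}=-\frac{2\,ds\wedge d\nu}{s\beta}
$$
has no zeros, and its only pole is a simple one along the second divisor. So the normal bundle of the immersion is $\mathcal N=K(q)$, and $H^1(\mathcal N)=0$. Extend the immersion to a local biholomorphism from a threefold containing $\Gamma$ to $\mathcal S$, and apply Theorem 5 there. We get curves $\Gamma'$ immersed in $\mathcal S_\varepsilon$, $\varepsilon\ne0$, arbitrarily close to $\Gamma$.

Each $\Gamma'$ meets the second divisor transversally at one point $q'$, close to $q$. The sections of $\mathcal N$ generate it away from $q$. So by Sard's theorem $\Gamma'$ is also transversal to the first divisor, except for a proper analytic subset of the family. For such $\Gamma'$ the function $s$ is a local parameter at every pole of $a$. At these points
$$
z+\varepsilon b/a=\varepsilon\zeta-c_0+O(s^3).
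$$
This function has a simple pole at $q'$ and is holomorphic at the other poles of $a$. Replace $(a,b,c)$ by $(\mu^2a,\mu^3b,\mu^4c)$, where $\mu^5=1/\varepsilon$. The data become admissible. Theorem 2 is proved.

\medskip
\noindent{\it Proof of Corollary 1.} Take the curves (\ref{curve}) with $g=n$. By Lemma 1, $(\alpha,\Theta)\mapsto(X(0),Y(0))$ is a holomorphic map from a $2n$-dimensional manifold to the variety of Theorem 6. We show that it is injective.

The determinant of the system (\ref{fsys}) vanishes on $\Gamma$ and has degree $2n$ in $b$, with leading coefficient $\pm1$. So it equals $\pm F$, and $\alpha$ is determined. Since the curve is smooth, the solution space of (\ref{fsys}) at its affine points is one-dimensional. This determines the map $\Gamma\to\mathbb P^{2n-1}$ given by $(f,\dot f)$ at $t=0$, up to a linear transformation. The components of this vector form a basis of sections of $\Theta(2q_1+\dots+2q_n)$. This bundle has degree $3g-1\ge2g$, so it has no base points. Hence $\Theta$ is determined.

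The image of the map is therefore open. After the $t$-derivatives are eliminated, equation (\ref{kp}) for the function (\ref{main}) is a set of polynomial identities in $X,Y$. They hold on an open subset of an irreducible variety, and so everywhere on it. Corollary 1 is proved.

\subsection{Theorem 3}

Take $P_0\in\Gamma_+$. The Green function of $\Gamma_+$ gives a real differential $\vartheta$ that is positive on $\partial\Gamma_+$ and has divisor $\gamma+\sigma\gamma-P_0-\sigma P_0$, where $\deg\gamma=g$. Put $\Theta=\mathcal O(\gamma-P_0)$. For sections of $\Theta$ define the differential
$$
\langle h,h'\rangle=h\cdot\overline{h'\circ\sigma}\;\vartheta .
$$
Let $t$ be imaginary and $h\in H^0(\Theta_t)$. The exponentials at the $q_j$ cancel, so $\langle h,h\rangle$ is holomorphic on $\Gamma$. Its integral over $\partial\Gamma_+$ is therefore zero, and positivity gives $h=0$. By Theorem 4, $\Theta$ corresponds to a vector $Z$ with $\theta(Z_t)\ne0$ for all $t\in i\R$. This part of the argument is the same as in rank one \cite{DN}. It remains to show that $\det R$ does not vanish.

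Write $\sigma q_j=q_{j^*}$. In the local trivializations used in Lemma 1, the pairing near $q_j$ is given by a form $(\kappa_j+\kappa_j's+\dots)ds$ with $\kappa_{j^*}=\bar\kappa_j\ne0$. For real $q_j$ the sign of $\kappa_j$ is $\epsilon_j$. Since the data are balanced, the Hermitian matrix
$J=\sum\kappa_je_je_{j^*}^T$ has signature zero. The residue theorem for the differentials $\langle f_i,f_l\rangle$ gives
$$
\Xi J+J\Xi^*=-\sum\kappa_j'e_je_{j^*}^T,\qquad t\in i\R .
$$
Differentiating along $i\R$, we get $YJ=JY^*$ and $XJ=-JX^*$. So for imaginary $x,y,t$ the matrices $Y$ and $iR$ are self-adjoint for the form $(v,v')=v'^*J^{-1}v$. In particular $\det(iR)$ is real, and so is $U$.

We show that $iR$ has no real eigenvalue. Let $\lambda$ be real and $N=iR-\lambda$. By (\ref{cm}), $[N,Y]=i(ne_1e_1^T-1)$. Suppose that $N^mv=0$, and put $\ell_j=e_1^TN^jv$. For $l\ge m$ we have $([N^l,Y]v,v)=0$, that is,
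\begin{equation}\label{jord}
l\,(N^{l-1}v,v)=\frac n{\kappa_1}\sum_{j=0}^{l-1}\ell_j\,\overline{\ell_{l-1-j}} .
\end{equation}
If $d$ is the largest index with $\ell_d\ne0$, then $2d\le m-1$; otherwise (\ref{jord}) with $l=2d+1$ would give $|\ell_d|^2=0$. Now take $l=m$. We find that $(N^{m-1}v,v)=0$ for even $m$, and $\kappa_1(N^{m-1}v,v)\ge0$ for odd $m$.

Recall the canonical form of a self-adjoint operator in an indefinite Hermitian space \cite[Chapter 5]{GLR}. The space is an orthogonal sum of a part of signature zero, which carries the nonreal eigenvalues, and Jordan blocks with real eigenvalues. A real block of size $m$ has a generator $v$ with $(N^{m-1}v,v)=\pm1$, and for odd $m$ this sign is its signature. By the previous paragraph, every real block of $iR$ has odd size and signature ${\rm sign}\,\kappa_1$. The total signature is zero, so there are no real blocks. Hence $\det R\ne0$, and $U$ is analytic on $\R^3$.

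For the density statement, repeat the proof of part 2 of Theorem 2 with the real case of Lemma 4. Choose $\omega$ real and $\Lambda$ invariant under conjugation. If $\Lambda$ is rectangular, add to it the centres of its rectangles. Then the real locus of $\C/\Lambda$ is the single circle $\R/(\Lambda\cap\R)$. The differential $\eta$ is real by uniqueness, and $v$ can be chosen real. So $\mathcal S$ and the family of Theorem 5 have real structures. The real points of this family form a totally real submanifold of maximal dimension, in which a proper complex analytic subset is nowhere dense. We may therefore take $\Gamma'$, $\varepsilon$ and $\mu$ real.

The sum $\sum\epsilon_j$ is the number of zeros of $s$ on $\partial\Gamma'_+$, counted with signs. It does not change under small deformations. So it equals the degree of the map $I:\partial\Gamma_+\to\R/(\Lambda\cap\R)$, up to the sign of $\mu$. This degree is zero because $\int_{\partial\Gamma_+}\omega=0$. Theorem 3 is proved.

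\medskip
\noindent{\bf Examples:}

\noindent{\bf 1)} $g=1$. The curve (\ref{curve}) is $b^2=a^3+ca+\alpha_1$. Up to a shift of $t$,
$$
u=u_0-\frac{2}{\left(x-\frac89y^3+2y\wp(t)+\frac12\wp'(t)\right)^2},\qquad \wp'^2=4(\wp^3+c\wp+\alpha_1).
$$

\noindent{\bf 2)} $g=2$. Equation (\ref{curve}) gives $a=z^2+\alpha_1z+\alpha_2$, so the curve is
$$
b^2=(z^2+\alpha_1z+\alpha_2)^3+c(z^2+\alpha_1z+\alpha_2)-z .
$$
Let $c,\alpha_1$ be real, and let $\alpha_2$ be generic, large and positive. Then the right side is positive for real $z$, and the curve is dividing, with $\Gamma_+=\{{\rm Im}\,z>0\}$. We have $k\sim z$ at $q_1$ and $k\sim-z$ at $q_2$, so the data are balanced.

\section{Appendix. Differentials with real periods}

Let $g\ge1$. The period map embeds $\mathcal H=H^0(K(2q))$ in $H^1(\Gamma,\C)$, with quotient $H^1(\mathcal O(q))$. As real spaces, $H^1(\Gamma,\C)=H^0(K)\oplus H^1(\Gamma,\R)$. So $\Pi=\mathcal H\cap H^1(\Gamma,\R)$ is a real plane, its nonzero elements have a double pole at $q$, and $H^1(\Gamma,\R)/\Pi=H^1(\mathcal O(q))$. The next lemma refines the density remark of \cite{GK}. Its first step adapts an argument of E. Arbarello and M. Cornalba on families of maps of curves \cite{AC}.

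\stm{Lemma 4}{The pairs $(\Gamma,q)$ for which $\Pi$ is rational and its differentials have no common zero are dense in $\mathcal M_{g,1}$. The same holds among real curves with a real marked point.}

\noindent{\it Proof.} Work on the base of a local universal deformation of $(\Gamma,q)$, or on its real locus. The plane $\Pi$ defines a real analytic map $\mathcal P$ from the base to the Grassmannian of planes in $H^1(\Gamma,\R)$. Choose a basis $\eta_1,\eta_2$ of $\Pi$ by pulling back a local analytic frame from the Grassmannian. Put
$$
\mu_1=\eta_2/\eta_1,\qquad \mu_{j+1}=d\mu_j/\eta_1 .
$$
The function $\mu_1$ is not constant. By Baire's theorem there is a dense set of points of the base at which, for every $j$, the poles of $\mu_j$ locally move without changing their orders. We claim that at such a point $\eta_1$ and $\eta_2$ have no common zero.

Suppose that $P$ is a common zero. First, some $\mu_j$ has a pole at $P$. Otherwise $\mu_1$, and with it every $\mu_j$, is a power series in $\int_P\eta_1$, which has a multiple zero at $P$. Then the $\mu_j$ generate a proper subfield of $\C(\Gamma)$, and $\eta_1=d\mu_1/\mu_2$ is pulled back under a covering of degree $d\ge2$. As $\eta_1$ has only one pole, the covering is totally ramified there. The order of the pole is then $1$ modulo $d$, whereas it equals $2$.

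Let $\tau$ be a local parameter at $P$. Deform $\Gamma$ to first order by regluing a disc around $P$ along the vector field $\kappa=\tau^{-1}\partial_\tau$. In the real case add the mirror deformation at $\sigma P$, or take $\tau$ real if $P=\sigma P$. The contractions $\kappa\eta_i$ are holomorphic at $P$. So $\eta_i$ extends to the deformed curve with the same periods: its variation is zero outside the disc and is the Lie derivative $d(\kappa\eta_i)$ inside. Hence the variation of $\mu_j$ in the disc is $\tau^{-1}\partial_\tau\mu_j$. This raises the order of a pole by two, while moving a pole of constant order raises it by at most one. The claim follows.

When there is no common zero, multiplication by $(\eta_1,\eta_2)$ gives an exact sequence
$$
0\to K^{-1}(-q)\to\mathcal O(q)^2\to K(3q)\to0 .
$$
The induced map $H^1(K^{-1}(-q))\to H^1(\mathcal O(q))^2$ is, up to sign, the differential of $\mathcal P$, by the usual formula for the variation of periods. It is onto because $H^1(K(3q))=0$. So $\mathcal P$ is a submersion, and the preimages of rational planes are dense near our point. Absence of common zeros is an open condition, which proves the complex case.

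In the real case $\mathcal P$ is equivariant. It therefore restricts to a submersion from the real locus to the manifold of $\sigma^*$-invariant planes. Rational planes are dense in this manifold, since the eigenspaces of $\sigma^*$ are rational. Lemma 4 is proved.

\end{document}
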